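\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\title[Uniformly bounded representations of Leavitt algebras]{Uniformly
 bounded representations of Leavitt algebras on $L^p$~spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

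\begin{abstract}
Phillips showed that all spatial representations of the Leavitt algebra
$L_d$ on $L^p$~spaces generate the same Banach algebra $\cO_d^p$.
We drop the isometric hypothesis, and assume only that the representation
is bounded on the Higman--Thompson group $V_d \subset L_d$.
For $p \in (1,\infty) \setminus \{2\}$, exactly three Banach algebras then
occur: $\cO_d^p$, the Cuntz algebra $\cO_d$, and the completion of $L_d$
in the maximum of their norms.
Only the first occurs for $p = 1, 2, \infty$, on $l^p$, or when the
uniform bound of the representation is less than
$\Gamma(1+p/2)^{1/p}\,\Gamma(1+p'/2)^{1/p'}$.
This constant is best possible if nonunital representations are allowed.
The classification holds for the Steinberg algebra of every minimal,
effective, amenable Hausdorff ample groupoid with compact unit space.
We also show that, up to equivalence, the norms of the algebras $\cO_d^p$,
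for $1 \le p \le \infty$, are exactly the minimal algebra norms on $L_d$
for which $V_d$ is bounded.
\end{abstract}

\maketitle

\indent
The Leavitt algebra $L_d$ is generated by
$s_1, \ldots, s_d, t_1, \ldots, t_d$, subject to $t_j s_k = \delta_{j,k}$
and $\sum_j s_j t_j = 1$.
Cuntz~\cite{Cu} showed that all its unital *-representations on Hilbert
spaces generate the same C*-algebra $\cO_d$.
Phillips~\cite{Ph1} found the $L^p$ counterpart.
For $p \in [1,\infty)$, the spatial representations of $L_d$ on
$L^p$~spaces, in which the generators act as weighted composition partial
isometries, all generate the same Banach algebra $\cO_d^p$
(Theorem~8.7 of~\cite{Ph1}).
He also proved that there are no nonzero continuous homomorphisms between
these algebras for different values of~$p$.

Spatiality is an isometric condition, which an arbitrarily small
similarity can destroy.
Uniqueness theorems and representation theory have since been developed
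for graph algebras (\cite{CR}, \cite{GT}) and groupoid algebras
(\cite{GL}, \cite{BKM1}, \cite{BKM2}), but for spatial or contractive
representations.
The rigidity theorems of \cite{CGT} and~\cite{GG} likewise concern
isometric or contractive maps.
For $p \neq 2$, these works rest on Lamperti's description of the
isometries of $L^p$.
The closest work we know in the nonisometric setting is~\cite{Ph2}, which
treats a family of infinite tensor product representations of UHF
algebras.

In this paper we determine what becomes of the uniqueness theorem when no
operator is assumed to be isometric or contractive.
The algebra $L_d$ contains the Higman--Thompson group $V_d$.
A representation $\rho$ is uniformly bounded if $\rho(V_d)$ is bounded in
norm.
This is equivalent to finiteness of a constant $K(\rho)$
(Definition~\ref{D:UB}) which equals $1$ for spatial representations.
The condition is necessary for $\rho$ to extend continuously to
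$\cO_d^p$.

Our main result is Theorem~\ref{T:Leavitt}.
Write $\|\cdot\|_{(p)}$ for the norm of $\cO_d^p$.
If $\rho$ is a uniformly bounded representation of $L_d$ on an
$L^p$~space, then $a \mapsto \|\rho(a)\|$ is equivalent to one of
\[
 \|a\|_{(p)}, \qquad \|a\|_{(2)}, \qquad
 \max\big(\|a\|_{(p)}, \|a\|_{(2)}\big).
\]
For $p \in (1,\infty) \setminus \{2\}$, all three occur for unital
representations on $L^p([0,1])$, and the three completions are pairwise
nonisomorphic.
The spectral radii of $\rho(s_1 + \cdots + s_d)$ and
$\rho(t_1 + \cdots + t_d)$ decide between them.
Uniqueness survives for $p = 1, 2, \infty$, on $l^p$, and whenever
\[
 K(\rho) < \kappa_p
 = \Gamma(1+p/2)^{1/p}\,\Gamma(1+p'/2)^{1/p'}.
\]
It fails for a nonunital representation with $K(\rho) = \kappa_p$.
We do not know the best constant for unital representations.
For $p \in (1,\infty)$ we also have
$\|\rho(a)\| \le C_p K(\rho)^2 \max(\|a\|_{(p)}, \|a\|_{(2)})$, and the
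exponent $2$ cannot be lowered.

We prove the classification for Steinberg algebras of minimal, effective,
amenable ample groupoids (Theorem~\ref{T:Three}).
It therefore also covers $L_\infty$, the other unital simple Leavitt path
algebras, UHF algebras, and free minimal actions of amenable groups on the
Cantor set.
On an arbitrary Banach space, we show that the norm of a uniformly bounded
representation of $L_d$ always dominates one of the norms
$\|\cdot\|_{(r)}$ (Theorem~\ref{T:Minimal}).
This characterizes Phillips's algebras without reference to $L^p$~spaces.

The methods come from Banach space theory.
Johnson, Maurey, Schechtman, and Tzafriri (Theorem~1.1 of~\cite{JMST})
showed, by averaging over permutations, that a finite symmetric basic
sequence in $L^p$, for $p > 2$, has a norm equivalent to the maximum of
the $l^p$ norm and a multiple of the $l^2$ norm.
Theorem~\ref{T:Renorm} is an equivariant analog of this.
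Its proof combines Rosenthal's inequality~\cite{Ro1} with F{\o}lner
averaging, as in the transference method of Coifman and Weiss~\cite{CW}.
The case $p = 1$ uses an argument of Lindenstrauss and
Pe{\l}czy\'nski~\cite{LP}.
The case $p = 2$ is a similarity theorem of a familiar kind, for which we
claim no novelty.
The number $\kappa_p$ is the Gaussian constant known from factorizations
of Hilbert space through $L^p$; see~\cite{GLR}.

The paper is arranged as follows.
Section~\ref{S:Gpd} sets up the algebras and proves a lower bound for
their homomorphisms.
Section~\ref{S:UB} introduces uniformly bounded representations, and
Section~\ref{S:Ex} gives the examples which limit our theorems.
Sections \ref{S:Folner} and~\ref{S:Semi} construct two invariant seminorms
on the representation space.
The classification is in Section~\ref{S:Three}, and other Banach spaces
are considered in Section~\ref{S:Other}.

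All scalars are complex.
We write $p'$ for the conjugate exponent of~$p$, and $L(E)$ for the
bounded operators on~$E$.
A norm \emph{dominates} another if the second is at most a constant
multiple of the first.
Isomorphisms of Banach algebras are continuous but need not be isometric.

\section{Leavitt algebras and ample groupoids}\label{S:Gpd}

\indent
In this section, we recall Steinberg algebras and their $l^r$ norms, and
show how these norms can be detected inside the algebra.

\begin{ntn}\label{N:G}
Throughout, $G$ is a Hausdorff ample groupoid whose unit space $X$ is
compact and nonempty.
The domain and range maps are $\dom$ and $\ran$, and we set
$G_x = \dom^{-1}(x)$ and $G^x = \ran^{-1}(x)$.
A \emph{bisection} is a compact open subset of $G$ on which $\dom$ and
$\ran$ are injective.
The \emph{Steinberg algebra} $A(G)$ consists of the locally constant
compactly supported functions on~$G$, under convolution.
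It is spanned by the characteristic functions $\chi_B$ of bisections, with
$\chi_B \chi_C = \chi_{BC}$ and $1 = \chi_X$.
The formula $a'(g) = a(g^{-1})$ defines a linear antimultiplicative
involution.
The \emph{column sums} of $a$ are the numbers $\sum_{g \in G_x} a(g)$, for
$x \in X$, and its \emph{row sums} are the numbers
$\sum_{g \in G^x} a(g)$.
\end{ntn}

\begin{dfn}\label{D:Norms}
For $x \in X$ and $a \in A(G)$, let $\pi_x(a)$ be the matrix
$(a(gh^{-1}))_{g,h \in G_x}$.
For $r \in [1,\infty]$, set
\[
 \|a\|_{(r)} = \sup_{x \in X} \|\pi_x(a)\|_{L(l^r(G_x))}.
\]
Let $F^r(G)$ be the completion of $A(G)$ in this norm, and let
$F^{r,2}(G)$ be its completion in
$\max(\|\cdot\|_{(r)}, \|\cdot\|_{(2)})$.
\end{dfn}

These are reduced groupoid algebras of the kinds studied in \cite{GL}
and~\cite{BKM2}.
The norm $\|a\|_{(r)}$ is the supremum of the $l^r$ operator norms of the
finite principal submatrices of the $\pi_x(a)$.
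Transposition gives $\|a'\|_{(r')} = \|a\|_{(r)}$.
The norms $\|a\|_{(1)}$ and $\|a\|_{(\infty)}$ are the largest column sum
and the largest row sum of~$|a|$.

\begin{dfn}\label{D:Props}
The groupoid $G$ is \emph{minimal} if every orbit is dense in~$X$.
It is \emph{effective} if every nonempty open subset of $G \setminus X$
contains some $g$ with $\dom(g) \neq \ran(g)$.
It is \emph{amenable} if for every finite set $\cD$ of bisections and
every $\ep > 0$ there is a nonnegative $f \in A(G)$, with rational values
and all column sums equal to~$1$, such that
\begin{equation}\label{Eq:Amen}
 \| f\chi_{D^{-1}} - f\chi_{\ran(D)} \|_{(1)} \le \ep
 \qquad \text{for } D \in \cD.
\end{equation}
\end{dfn}

We have $(f\chi_{D^{-1}})(g) = f(gh)$ when $h \in D$ and
$\ran(h) = \dom(g)$.
So this is the usual notion of amenability (Section~5.6 of~\cite{BO}):
approximate the continuous functions used there by rational valued
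elements of $A(G)$, and divide by the column sums.

\begin{exa}\label{E:Leavitt}
For $d \in \{2, 3, \ldots\}$, let $X_d$ be the space of infinite sequences
in $\{1, \ldots, d\}$.
For $d = \infty$, use the usual compact space of finite and infinite
sequences of positive integers.
The Cuntz groupoid $G_d$ consists of the triples
$(\alpha x,\, l(\alpha) - l(\beta),\, \beta x)$, where $x \in X_d$ and
$\alpha, \beta$ are finite words of lengths $l(\alpha), l(\beta)$.
It is minimal, effective, and amenable, and $A(G_d) = L_d$.
Here $s_\alpha = s_{\alpha(1)} \cdots s_{\alpha(n)}$,
$t_\beta = s_\beta'$, and $s_\alpha t_\beta$ is the characteristic
function of the set of triples above with $\alpha$ and $\beta$ fixed.
See \cite{Re}, \cite{Pa}, and~\cite{CS}.

For $d, p < \infty$, each $\pi_x$ is a spatial representation on
$l^p(G_x)$, so $F^p(G_d)$ is the algebra $\cO_d^p$ of~\cite{Ph1}.
For all $d$ and~$p$ we write $\cO_d^p = F^p(G_d)$ and
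$\cO_d^{p,2} = F^{p,2}(G_d)$.
In particular, $\cO_d^2 = \cO_d$.
\end{exa}

\begin{dfn}\label{D:Tower}
A \emph{tower} of height $n$ is a family of bisections
$B_1, \ldots, B_n$ with pairwise disjoint ranges and a common nonempty
domain~$U$, called the \emph{base}.
Given a tower, we write $b_j = \chi_{B_j}$, and
$b_\ld = \sum_j \ld_j b_j$ for $\ld \in \C^n$.
\end{dfn}

We have $b_j' b_k = \delta_{j,k}\chi_U$.
The nonzero columns of $\pi_x(b_\ld)$ are disjointly supported copies
of~$\ld$, so
\begin{equation}\label{Eq:Tower}
 \|b_\ld\|_{(r)} = \|\ld\|_r
 \qquad \text{and} \qquad
 \|b_\ld'\|_{(r)} = \|\ld\|_{r'}.
\end{equation}
In $L_d$, the elements
\begin{equation}\label{Eq:vj}
 v_j = s_2^j s_1, \qquad j = 1, 2, \ldots,
\end{equation}
give towers of every height with base $X_d$.

\begin{rmk}\label{R:Min}
Suppose $G$ is minimal.
\begin{enumerate}
\item\label{R:Min1}
If $U \subset X$ is nonempty and clopen, then compactness gives bisections
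$D_1, \ldots, D_L$ with ranges in $U$ and with
$\sum_k \chi_{D_k}' \chi_{D_k} = 1$.
In particular, no nonzero homomorphism on $A(G)$ vanishes on $\chi_U$.
\item\label{R:Min2}
If $X$ is infinite, then all orbits are infinite, so there are towers of
every height.
By~(\ref{Eq:Tower}), for $r_1 \neq r_2$ neither of $\|\cdot\|_{(r_1)}$ and
$\|\cdot\|_{(r_2)}$ dominates the other.
\end{enumerate}
\end{rmk}

\begin{lem}\label{L:Compress}
Suppose $G$ is effective.
Let $a \in A(G)$, let $x \in X$, and let $g_1, \ldots, g_n \in G_x$ be
distinct.
Then there is a tower of height~$n$, with base~$U$, such that
$b_j' a b_k = a(g_j g_k^{-1})\chi_U$ for all $j$ and~$k$.
\end{lem}

\begin{proof}
Let $D \subset G \setminus X$ be a bisection and let $U_0 \subset X$ be
nonempty and clopen.
Then $UDU = \varnothing$ for some nonempty clopen $U \subset U_0$.
Indeed, either $U_0 D U_0$ is empty, or it contains some $g$ with
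$\dom(g) \neq \ran(g)$, and a small neighborhood of $\dom(g)$ will do.
By iteration, the same holds for any compact subset of $G \setminus X$ in
place of~$D$.

Choose disjoint bisections $C_j$ with $g_j \in C_j$.
Choose a clopen neighborhood $U_0 \subset \bigcap_j \dom(C_j)$ of $x$ on
which each function $\chi_{C_j}' a \chi_{C_k}$ is constant.
Its value there is $a(g_j g_k^{-1})$.
Let $F$ be the union of the supports of these functions and of the sets
$C_j^{-1} C_k$.
Choose a nonempty clopen $U \subset U_0$ with
$U(F \setminus X)U = \varnothing$, and set $B_j = C_j U$.
For $j \neq k$, the set $C_j^{-1} C_k$ misses~$X$, so
$B_j^{-1} B_k = \varnothing$.
Thus the $B_j$ form a tower with the required property.
\end{proof}

\begin{cor}\label{C:Factor}
Suppose $G$ is effective.
Let $r \in [1,\infty]$, $a \in A(G)$, and $0 < c < \|a\|_{(r)}$.
Then there are $u, v \in A(G)$ with $\|u\|_{(r)}, \|v\|_{(r)} \le 1$, and
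a nonempty clopen set $U \subset X$, such that $vau = c\chi_U$.
\end{cor}

\begin{proof}
Choose $x$, distinct $g_1, \ldots, g_n \in G_x$, and $\ld, \nu \in \C^n$,
such that $\|\ld\|_r \le 1$, $\|\nu\|_{r'} \le 1$, and
$\sum_{j,k} \nu_j a(g_j g_k^{-1}) \ld_k = c$.
With the tower of Lemma~\ref{L:Compress}, take $u = b_\ld$ and
$v = b_\nu'$.
\end{proof}

The next proposition says that $F^r(G)$ is uniformly incompressible.
The same estimate is known for matrix algebras; see~\cite{WZ}.

\begin{prp}\label{P:Below}
Suppose $G$ is minimal and effective, and let $r \in [1,\infty]$.
Every nonzero continuous homomorphism $\theta$ from $F^r(G)$ to a Banach
algebra satisfies $\|\theta(a)\| \ge \|\theta\|^{-2}\|a\|_{(r)}$ for
all~$a$.
\end{prp}

\begin{proof}
We may assume that $a \in A(G)$.
With $c$, $u$, $v$, and $U$ as in Corollary~\ref{C:Factor}, the idempotent
$\theta(\chi_U)$ is nonzero by Remark~\ref{R:Min}(\ref{R:Min1}).
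So $c \le \|\theta(vau)\| \le \|\theta\|^2 \|\theta(a)\|$.
\end{proof}

\section{Uniformly bounded representations}\label{S:UB}

\indent
In this section, we define our class of representations and show that
membership can be tested on a group.
Unlike~\cite{Ph1}, we do not require representations to be unital.

\begin{dfn}\label{D:UB}
A \emph{representation} of $A(G)$ on a Banach space $E$ is a nonzero
homomorphism $\rho \colon A(G) \to L(E)$.
A \emph{monomial} is an element $w \in A(G)$ which is supported in a
bisection and satisfies $|w(g)| \le 1$ for all~$g$.
We set
\[
 K(\rho) = \sup\{ \|\rho(w)\| \colon w \text{ is a monomial} \},
\]
and say that $\rho$ is \emph{uniformly bounded} if $K(\rho) < \infty$.
\end{dfn}

Products of monomials are monomials, and a monomial $w$ satisfies
$\|w\|_{(r)} \le 1$ for all~$r$.
So a representation which is continuous for one of the norms in
Definition~\ref{D:Norms} is uniformly bounded.

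The \emph{full group} of $G$ consists of the elements $\chi_B$ for
bisections $B$ with $\dom(B) = \ran(B) = X$.
We write $V_d$ for the full group of $G_d$.
For finite $d$ this is the Higman--Thompson group of all sums
$\sum_j s_{\alpha_j} t_{\beta_j}$ with
$\sum_j s_{\alpha_j} t_{\alpha_j} = \sum_j s_{\beta_j} t_{\beta_j} = 1$.

\begin{lem}\label{L:FullGp}
Suppose $G$ is minimal and $X$ has more than one point.
A representation $\rho$ of $A(G)$ is uniformly bounded if and only if it
is bounded on the full group.
\end{lem}

\begin{proof}
Assume $\rho$ is bounded on the full group.
Every orbit has at least two points.
So there are a clopen partition $X = \coprod_{k=1}^L X_k$ and bisections
$D_k$ with $\dom(D_k) = X_k$ and $\ran(D_k) \cap X_k = \varnothing$.
If a bisection $C$ has disjoint domain and range, then the characteristic
function of
\[
 \widehat{C} = C \cup C^{-1} \cup
   \big( X \setminus (\dom(C) \cup \ran(C)) \big)
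\]
is in the full group.

Let $B$ be any bisection.
It is the disjoint union of the $L^2$ sets $X_j B X_k$.
For $j \neq k$, we have $X_j B X_k = X_j \widehat{C} X_k$ with
$C = X_j B X_k$.
Also $X_k B X_k = D_k^{-1} \widehat{C} X_k$ with $C = D_k X_k B X_k$.
Since the $X_k$ and $D_k$ are fixed, $\sup_B \|\rho(\chi_B)\| < \infty$.
A nonnegative monomial is a convex combination of elements $\chi_B$, and
every monomial has the form $w_1 - w_2 + i w_3 - i w_4$ with nonnegative
monomials $w_j$.
So $K(\rho) < \infty$.
The converse is clear.
\end{proof}

\begin{rmk}\label{R:Dual}
If $\rho$ is a representation on $E$, then $\rho'(a) = \rho(a')'$ defines
a representation on the dual space $E'$, with $K(\rho') = K(\rho)$.
We have $\|\rho'(a')\| = \|\rho(a)\|$,
$\|a'\|_{(p')} = \|a\|_{(p)}$, and $\|a'\|_{(2)} = \|a\|_{(2)}$.
This reduces our statements for $p \in (1,2)$ to those for
$p \in (2,\infty)$, and conversely.
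Since the dual of an $L^\infty$~space is an $L^1$~space, it also reduces
$p = \infty$ to $p = 1$.
\end{rmk}

\section{Examples of representations}\label{S:Ex}

\indent
The examples in this section show that the theorems below cannot be
improved in various directions.
We assume that $G$ is minimal and effective, that $X$ is infinite, and
that $p \in (1,\infty)$.
Set $\gamma_r = \Gamma(1 + r/2)^{1/r}$.
This is the $L^r$ norm of a standard complex Gaussian variable.
Thus $\kappa_p = \gamma_p \gamma_{p'}$, and $\kappa_p > 1$ for $p \neq 2$
by the equality case of H\"older's inequality.

\begin{exa}\label{E:Gauss}
Fix $x \in X$, and let $(Z_g)_{g \in G_x}$ be independent standard complex
Gaussian variables on a probability space $(\Omega,\mu)$.
Define
\[
 J \colon l^2(G_x) \to L^p(\Omega,\mu), \quad J\ld = \sum_g \ld_g Z_g,
\]
and
\[
 Q \colon L^p(\Omega,\mu) \to l^2(G_x), \quad
 Q\xi = \big( \Ex(\xi \overline{Z_g}) \big)_g.
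\]
Then $QJ = 1$ and $\|J\| = \gamma_p$, and duality gives
$\|Q\| \le \gamma_{p'}$.
So $\rho(a) = J\pi_x(a)Q$ is a nonunital representation with
$\|\rho(a)\| \le \kappa_p \|a\|_{(2)}$.
Hence $K(\rho) \le \kappa_p$, and by Proposition~\ref{P:Below} the norm of
$\rho$ is equivalent to $\|\cdot\|_{(2)}$.
\end{exa}

\begin{exa}\label{E:Unital}
Suppose $G_x$ is countable, as it is for $G_d$.
Let $r \in \{p, 2\}$, and let $\pi_x$ act pointwise on
$L^p([0,1], l^r(G_x))$.
By Proposition~\ref{P:Below}, this unital representation has norm
$\|\cdot\|_{(r)}$.
The space is isomorphic to $L^p([0,1])$.
For $r = 2$ this is the standard consequence of the complementation in
Example~\ref{E:Gauss} and Pe{\l}czy\'nski's decomposition method.
Using these two representations and their direct sum, we get unital
uniformly bounded representations on $L^p([0,1])$ whose norms are
equivalent to $\|\cdot\|_{(p)}$, to $\|\cdot\|_{(2)}$, and to their
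maximum.
\end{exa}

Even in the first of these cases, a representation need not be similar to
a spatial one.
So our results cannot be reduced to those of~\cite{Ph1} by a similarity.

\begin{exa}\label{E:NotSim}
Let $p \neq 2$, let $d < \infty$, and let $x \in X_d$ be a sequence which
is not eventually periodic.
Let $\rho$ be the direct sum of $\pi_x \otimes 1$ on $l^p(G_x, l^2)$ and
the spatial representation on $L^p([0,1])$ in Example~3.18 of~\cite{Ph1}.
The space is isomorphic to $L^p([0,1])$, again by the decomposition
method.
Since $l^2$ embeds isometrically in $L^p$, we have
$\|\rho(a)\| = \|a\|_{(p)}$.
The intersection of the ranges of the $\rho(\chi_U)$, over clopen
neighborhoods $U$ of~$x$, is a copy of $l^2$.
For a spatial representation, this intersection is the $L^p$~space of a
measurable subset, and so is not isomorphic to~$l^2$.
\end{exa}

\begin{exa}\label{E:Square}
Let $p \le 2$.
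Take a tower $B_0, B_1, \ldots, B_n$ and a point $x$ in its base, and let
$\delta_j \in l^p(G_x)$ be the basis vector belonging to the element of
$B_j \cap G_x$.
Let $e_-$ be the coordinate projection on $\C\delta_0$.
Set $\eta = n^{-1/p} \sum_{j=1}^n \delta_j$, and let $e_+$ be the norm one
projection on $\C\eta$ which averages the coordinates $1, \ldots, n$.
Set
\[
 t = n^{1/p'}, \qquad
 S = t e_+ + (1 - e_+ - e_-) + t^{-1} e_-, \qquad
 \rho(a) = S \pi_x(a) S^{-1}.
\]
For a monomial $w$ we have $\|e_+ \pi_x(w) e_-\| \le t^{-1}$.
Expanding $\rho(w)$ into nine terms gives $K(\rho) \le Ct$, with $C$ a
universal constant.
The element $a = n^{-1/p} \sum_{j=1}^n b_j b_0'$ satisfies
$\|a\|_{(p)}, \|a\|_{(2)} \le 1$, but $\rho(a)\delta_0 = t^2 \eta$.
So the exponent of $K(\rho)$ in Corollary~\ref{C:Upper} below is optimal.
By Remark~\ref{R:Dual}, the same is true for $p > 2$.
\end{exa}

\begin{exa}\label{E:Phillips}
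Let $p \neq 2$.
Examples 3.8 and~3.11 of~\cite{Ph1} are direct sums
$\rho = \rho_1 \oplus \rho_2$ of two representations of $L_d$ on $l^p$.
It is left open there whether $\overline{\rho(L_d)} \cong \cO_d^p$.
The answer is no.
In both examples there is a linear combination $s$ of the $s_j$ such that
$\rho_1(s)$ and $\rho_2(s)$ are multiples of isometries with different
norms.
Taking powers of~$s$, we see that one of the two coordinate homomorphisms
on $\overline{\rho(L_d)}$ is not bounded below.
Now apply Proposition~\ref{P:Below}.

The second of these representations is contractive on the generators.
So that condition cannot replace uniform boundedness in
Theorem~\ref{T:Leavitt}.
\end{exa}

\section{Almost invariant doubly stochastic functions}\label{S:Folner}

\indent
The functions in the definition of amenability can have very large row
sums.
In this section, we correct this, and decompose the resulting functions
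into bisections.

\begin{lem}\label{L:Doubly}
Suppose $G$ is amenable.
Then in Definition~\ref{D:Props} one can replace $f$ by a function $\ph$
which, in addition, has all row sums equal to~$1$.
\end{lem}

\begin{proof}
Let $f$ be as in Definition~\ref{D:Props}, and let
$m(y) = \sum_{g \in G^y} f(g)$.
Define a locally constant function $m^\dagger$ on $X$ by
$m^\dagger(y) = 1/m(y)$ if $m(y) \neq 0$, and $m^\dagger(y) = 0$
otherwise.
Set $b = f' m^\dagger$ and $\ph = bf$.
Then $\ph$ is nonnegative and rational valued, and $\ph' = \ph$.

The column sum of $b$ at $y$ is $m(y) m^\dagger(y)$.
Thus $\|b\|_{(1)} \le 1$, and (\ref{Eq:Amen}) passes from $f$ to~$\ph$.
If $f(g) \neq 0$, the column sum of $b$ at $\ran(g)$ is~$1$.
So the column sums of $\ph$ equal those of~$f$.
Since $\ph' = \ph$, the row sums are also~$1$.
\end{proof}

The next lemma is a clopen version of greedy edge coloring.

\begin{lem}\label{L:Color}
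Let $n$ be a positive integer.
Let $\psi \in A(G)$ be nonnegative and rational valued, with all row and
column sums at most~$n$.
Then there are a positive integer $M$ and bisections
$W_1, \ldots, W_{2nM}$, possibly empty, such that
$\psi = M^{-1} \sum_m \chi_{W_m}$.
\end{lem}

\begin{proof}
Choose $M$ such that $M\psi$ is integer valued, and write
$M\psi = \sum_j \chi_{C_j}$ with bisections $C_j$.
Start with all the $W_m$ empty, and distribute the $C_j$ among them in
turn.
Suppose $\sum_m \chi_{W_m} = \sum_{i<j} \chi_{C_i}$, and let $g \in C_j$.
Fewer than $nM$ of the $W_m$ have $\dom(g)$ in their domain, and fewer
than $nM$ have $\ran(g)$ in their range.
Let $m(g)$ be the least index for which neither happens.
This is a locally constant function on $C_j$.
Add $\{ g \in C_j \colon m(g) = m \}$ to $W_m$.
The new sets are again bisections.
\end{proof}

\section{Invariant seminorms}\label{S:Semi}

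\indent
This section contains the main analytic step.
We use Rosenthal's inequality (Theorem~3 of~\cite{Ro1}).
For $p \in [2,\infty)$ there is a constant $R_p$ such that independent
complex random variables $Z_j$ of mean zero satisfy
\begin{equation}\label{Eq:Ros}
 \Ex \Big| \sum_j Z_j \Big|^p \le R_p^p
 \max\Big( \sum_j \Ex|Z_j|^p, \,
    \Big( \sum_j \Ex|Z_j|^2 \Big)^{p/2} \Big).
\end{equation}
In particular, for independent random signs $\epsilon_j$ and
$c \in \C^n$,
\begin{equation}\label{Eq:Khin}
 \|c\|_2^p \le \Ex \Big| \sum_j \epsilon_j c_j \Big|^p
   \le R_p^p \|c\|_2^p.
\end{equation}

\begin{thm}\label{T:Renorm}
Suppose $G$ is amenable.
Let $p \in [2,\infty)$, let $\rho$ be a uniformly bounded representation
of $A(G)$ on $E = L^p(\Omega,\mu)$, and set $K = K(\rho)$.
Then there are seminorms $N_2$ and $N_p$ on $E$ such that, for
$r \in \{2,p\}$, $\xi \in E$, and $a \in A(G)$:
\begin{enumerate}
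\item\label{T:Renorm1}
$N_r(\xi) = N_r(\rho(1)\xi)$ and $N_r(\xi) \le 2K\|\xi\|$.
\item\label{T:Renorm2}
$\|\rho(1)\xi\| \le 4 R_p K \max(N_2(\xi), N_p(\xi))$.
\item\label{T:Renorm3}
$N_r(\rho(a)\xi) \le \|a\|_{(r)} N_r(\xi)$.
\end{enumerate}
\end{thm}

We obtain the seminorms as limits of finite averages.
Until the theorem is proved, $p$, $\rho$, $E$, and $K$ are as in its
statement, and $r \in \{2,p\}$.

\begin{dfn}\label{D:Frame}
A \emph{frame} is a finite set $\cB$ of pairwise disjoint nonempty
bisections whose ranges are pairwise equal or disjoint.
It is \emph{adapted} to a bisection $W$ if $W$ is a union of members
of~$\cB$.
If $\psi = \sum_{B \in \cB} \psi(B)\chi_B$ with $\psi(B) \ge 0$, we define
a seminorm on $E$ by
\[
 N_{r,\psi}(\xi) = \Big\| \Big( \sum_{B \in \cB}
     \psi(B)\, |\rho(\chi_B)\xi|^r \Big)^{1/r} \Big\|_p.
\]
The frame is suppressed in the notation.
\end{dfn}

Any finite set of bisections has an adapted frame.
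Take the atoms of the ring of sets which they generate, and cut these
according to a clopen partition of $X$ which refines all their ranges.

\begin{lem}\label{L:Upper}
Let $\psi = \sum_m c_m \chi_{W_m}$ be a finite sum, with $c_m > 0$ and
bisections $W_m$, and set $c = \sum_m c_m$.
For any frame adapted to all the $W_m$ and any $\xi \in E$, we have
\[
 N_{r,\psi}(\xi) \le c^{1/r} K \|\xi\|
 \quad \text{and} \quad
 N_{r,\psi}(\xi) \le
   c^{1/r - 1/p} R_p K^3 \|\psi\|_{(1)}^{1/p} \|\xi\|.
\]
\end{lem}

\begin{proof}
Set $Y_m = \dom(W_m)$ and
$S_m = \big( \sum_{B \subset W_m} |\rho(\chi_B)\xi|^2 \big)^{1/2}$, the
sum being over members of the frame.
For any signs, $w = \sum_{B \subset W_m} \epsilon_B \chi_B$ is a monomial,
and $w = w\chi_{Y_m}$.
So (\ref{Eq:Khin}) gives
\begin{equation}\label{Eq:Sm}
 \|S_m\| \le K\|\xi\|
 \qquad \text{and} \qquad
 \|S_m\| \le K \|\rho(\chi_{Y_m})\xi\|.
\end{equation}
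Since $r \ge 2$, we have
$\sum_B \psi(B) |\rho(\chi_B)\xi|^r \le \sum_m c_m S_m^r$ pointwise.
Since $r \le p$, H\"older's inequality now gives
\begin{equation}\label{Eq:Holder}
 N_{r,\psi}(\xi)^p \le c^{p/r - 1} \sum_m c_m \|S_m\|^p.
\end{equation}
The first estimate follows.

For the second, choose a clopen partition of $X$ such that each $Y_m$ is a
union of its members.
For a member $V$, set $\xi_V = \rho(\chi_V)\xi$, and set
$S = (\sum_V |\xi_V|^2)^{1/2}$.
As before, $\|S\| \le K\|\xi\|$.
The square of the monomial $\sum_{V \subset Y_m} \epsilon_V \chi_V$ is
$\chi_{Y_m}$.
Using this and~(\ref{Eq:Khin}), we get
\[
 \|\rho(\chi_{Y_m})\xi\|^p
 \le K^p\, \Ex \Big\| \sum_{V \subset Y_m} \epsilon_V \xi_V \Big\|^p
 \le (R_p K)^p \int_\Omega S^{p-2}
        \sum_{V \subset Y_m} |\xi_V|^2 \, d\mu.
\]
The values of $\sum_m c_m \chi_{Y_m}$ are the column sums of~$\psi$.
Therefore
\[
 \sum_m c_m \|\rho(\chi_{Y_m})\xi\|^p
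 \le (R_p K)^p \|\psi\|_{(1)} \|S\|^p
 \le (R_p K^2)^p \|\psi\|_{(1)} \|\xi\|^p.
\]
Combine this with (\ref{Eq:Sm}) and~(\ref{Eq:Holder}).
\end{proof}

\begin{lem}\label{L:Lower}
Let $\cB$ be a frame.
Let $\ph = \sum_{B \in \cB} \ph(B)\chi_B$ be nonnegative, with all row and
column sums equal to~$1$.
Then for $\xi \in E$ we have
\[
 \|\rho(1)\xi\| \le
   4 R_p K \max\big( N_{2,\ph}(\xi), N_{p,\ph}(\xi) \big).
\]
\end{lem}

\begin{proof}
Since the row sums are~$1$, the ranges of the members of $\cB$ form a
partition of~$X$, and $\sum_{\ran(B) = U} \ph(B) = 1$ for each member $U$
of this partition.
For each~$U$, choose a random $B_U \in \cB$ with range~$U$, taking $B$
with probability $\ph(B)$, and choose a random sign $\epsilon_U$.
Make all choices independently, and set
\[
 w = \sum_U \epsilon_U \chi_{B_U}.
\]
At each point of $\Omega$, apply (\ref{Eq:Ros}) to the values of the
functions $\epsilon_U \rho(\chi_{B_U})\xi$.
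Integration gives
\begin{equation}\label{Eq:Ew}
 \Ex \|\rho(w)\xi\|^p \le
   R_p^p \big( N_{p,\ph}(\xi)^p + N_{2,\ph}(\xi)^p \big).
\end{equation}

The domains of the $B_U$ may overlap, so $w$ need not be a monomial.
Nevertheless we can recover $\rho(1)\xi$ from $\rho(w)\xi$.
Set $Y = \bigcup_U \dom(B_U)$.
For $x \in X$, let $q_U(x)$ be the probability that $x \in \dom(B_U)$.
Then $\sum_U q_U(x)$ is a column sum of~$\ph$, and so equals~$1$.
Thus the locally constant function $h = \Ex \chi_Y$ on $X$ satisfies
\[
 h(x) = 1 - \prod_U (1 - q_U(x)) \ge 1 - e^{-1} \ge \tfrac12.
\]
For each outcome, choose disjoint clopen sets $Y_U \subset \dom(B_U)$ with
union~$Y$, and set $v = \sum_U \epsilon_U \chi_{Y_U} \chi_{B_U}'$.
Then $v$ is a monomial, and hence so is $(2h)^{-1} v$.
Since the $B_U$ have disjoint ranges, $vw = \chi_Y$.
Therefore $1 = 2\,\Ex[(2h)^{-1} v w]$, and
$\|\rho(1)\xi\| \le 2K\, \Ex\|\rho(w)\xi\|$.
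Now use~(\ref{Eq:Ew}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Renorm}]
Let $\cD$ be a finite set of bisections and let $\ep \in (0,1]$.
Choose $\ph$ as in Lemma~\ref{L:Doubly}.
For $D \in \cD$, let $\psi_D$ be the pointwise absolute value of
$\ph\chi_{D^{-1}} - \ph\chi_{\ran(D)}$.
Then $\|\psi_D\|_{(1)} \le \ep$ and $\|\psi_D\|_{(\infty)} \le 2$.
By Lemma~\ref{L:Color}, we can write $\ph = \sum_m c_m \chi_{W_m}$ with
$c_m > 0$ and $\sum_m c_m = 2$.
There are similar expressions for the $\psi_D$, with coefficients summing
to~$4$.
Choose a frame $\cB$ adapted to all the bisections in these expressions,
and to all the $W_m D$ for $D \in \cD$.
By Lemmas \ref{L:Upper} and~\ref{L:Lower}, the seminorms $N_{2,\ph}$ and
$N_{p,\ph}$ satisfy (\ref{T:Renorm1}) and~(\ref{T:Renorm2}).

We claim that if $a = \sum_{D \in \cD} \ld_D \chi_D$, then
\begin{equation}\label{Eq:Approx}
 N_{r,\ph}(\rho(a)\xi) \le \|a\|_{(r)} N_{r,\ph}(\xi)
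   + 2 R_p K^4 \ep^{1/p} \|\xi\| \sum_{D \in \cD} |\ld_D|.
\end{equation}
The theorem follows from the claim.
Indeed, direct the pairs $(\cD,\ep)$ by increasing $\cD$ and decreasing
$\ep$, and let $N_r(\xi)$ be the limit of $N_{r,\ph}(\xi)$ along a fixed
ultrafilter containing the tails of this directed set.

To prove the claim, set $\cB_0 = \{ B \in \cB \colon \ph(B) > 0 \}$.
Let $B \in \cB_0$ and $D \in \cD$.
Then $B \subset W_m$ for some~$m$, so $BD = \ran(B)\, W_m D$.
Since $\cB$ is adapted to the bisection $W_m D$, the set $BD$ is either
empty or a member of $\cB$ with the same range as~$B$.
In the second case $\dom(B) \subset \ran(D)$, and
\begin{equation}\label{Eq:psiD}
 \psi_D(B) = |\ph(B) - \ph(BD)|.
\end{equation}

Define a scalar matrix $T$ by
\[
 T_{B,C} = \sum_{D \in \cD,\ BD = C} \ld_D
 \qquad \text{for } B \in \cB_0 \text{ and } C \in \cB.
\]
It is block diagonal, with one block for each range~$U$.
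Fix $y \in U$, and for $B \in \cB$ with range $U$ let $g_B$ be the element
of $B \cap G^y$.
These elements are distinct.
For $B \in \cB_0$, we have $g_B^{-1} g_C \in D$ if and only if
$g_C \in BD$, that is, if and only if $BD = C$.
Thus $T_{B,C} = a(g_B^{-1} g_C)$, and the block is a submatrix of
$\pi_y(a)$.
It follows that $T$ has norm at most $\|a\|_{(r)}$ as an operator between
$l^r$~spaces.

Set $\eta_C = \ph(C)^{1/r} \rho(\chi_C)\xi$ for $C \in \cB$.
For $B \in \cB_0$, we have
\begin{align*}
 \ph(B)^{1/r} \rho(\chi_B)\rho(a)\xi
 &= \sum_{C \in \cB} T_{B,C}\, \eta_C \\
 &\quad + \sum_{D \in \cD,\ BD \neq \varnothing} \ld_D
   \big[ \ph(B)^{1/r} - \ph(BD)^{1/r} \big]
      \rho(\chi_B)\rho(\chi_D)\xi.
\end{align*}
By~(\ref{Eq:psiD}), the term in brackets has absolute value at most
$\psi_D(B)^{1/r}$.
Take the $l^r$ norm over $B \in \cB_0$ at each point of~$\Omega$, and then
take the $L^p$ norm.
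This gives
\[
 N_{r,\ph}(\rho(a)\xi) \le \|a\|_{(r)} N_{r,\ph}(\xi)
   + \sum_{D \in \cD} |\ld_D|\, N_{r,\psi_D}(\rho(\chi_D)\xi).
\]
The second estimate of Lemma~\ref{L:Upper}, with $c = 4$, now
gives~(\ref{Eq:Approx}).
\end{proof}

\begin{cor}\label{C:Upper}
Suppose $G$ is amenable, and let $p \in (1,\infty)$.
Every uniformly bounded representation $\rho$ of $A(G)$ on an $L^p$~space
satisfies
\[
 \|\rho(a)\| \le 8 R_{\max(p,p')} K(\rho)^2
   \max\big( \|a\|_{(p)}, \|a\|_{(2)} \big)
 \qquad \text{for } a \in A(G).
\]
\end{cor}

\begin{proof}
For $p \ge 2$, apply parts (\ref{T:Renorm2}), (\ref{T:Renorm3}),
and~(\ref{T:Renorm1}) of Theorem~\ref{T:Renorm} in this order.
For $p < 2$, use Remark~\ref{R:Dual}.
\end{proof}

At the endpoints, amenability is not needed and the $l^2$ norm does not
appear.
The first paragraph of the next proof is the argument of~\cite{LP} for
Boolean algebras of projections on $L^1$.

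\begin{prp}\label{P:L1}
Let $p \in \{1,\infty\}$.
There is a universal constant $C$ such that every uniformly bounded
representation $\rho$ of $A(G)$ on an $L^p$~space satisfies
$\|\rho(a)\| \le C K(\rho)^3 \|a\|_{(p)}$ for $a \in A(G)$.
\end{prp}

\begin{proof}
By Remark~\ref{R:Dual}, assume $p = 1$.
Call the space~$E$, and set $K = K(\rho)$.
Let $X = \coprod_{k=1}^n U_k$ be a clopen partition, let $\xi \in E$, and
set $\xi_k = \rho(\chi_{U_k})\xi$.
Choose $\omega_k \in E'$ with $\|\omega_k\| \le 1$ and
$\omega_k(\xi_k) = \|\xi_k\|$.
Define $T \colon E \to l^2_n$ by
$T\eta = (\omega_k(\rho(\chi_{U_k})\eta))_k$.
Since $L^1$ has cotype~$2$, we have $\|T\| \le C_0 K$ for a universal
constant $C_0$.
By Grothendieck's theorem (see~\cite{LP}), an operator from an $L^1$~space
to a Hilbert space has absolutely summing norm at most a universal
constant $C_1$ times its norm.
So
\[
 \sum_k \|\xi_k\| = \sum_k \|T\xi_k\|
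 \le C_1 \|T\| \sup_{|z_k| \le 1} \Big\| \sum_k z_k \xi_k \Big\|
 \le C_0 C_1 K^2 \|\xi\|.
\]

Given $a$, choose the partition so fine that each $a\chi_{U_k}$ has the
form $\sum_j \ld_j \chi_{B_j}$, for disjoint bisections $B_j$ with domain
$U_k$.
Then $\sum_j |\ld_j| \le \|a\|_{(1)}$, so
$\|\rho(a\chi_{U_k})\| \le K\|a\|_{(1)}$.
Since $\rho(a)\xi = \sum_k \rho(a\chi_{U_k})\xi_k$, the result follows.
\end{proof}

\section{Uniformly bounded representations give three
 algebras}\label{S:Three}

\indent
In this section, we prove the classification and find the exact bound
below which uniqueness holds.
We then specialize to Leavitt algebras.

\begin{thm}\label{T:Three}
Suppose $G$ is minimal, effective, and amenable.
Let $p \in [1,\infty]$, and let $\rho$ be a uniformly bounded
representation of $A(G)$ on an $L^p$~space.
Then $a \mapsto \|\rho(a)\|$ is equivalent to one of the norms
\[
 \|\cdot\|_{(p)}, \qquad \|\cdot\|_{(2)}, \qquad
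 \max\big( \|\cdot\|_{(p)}, \|\cdot\|_{(2)} \big).
\]
If $p \in \{1, 2, \infty\}$, it is equivalent to $\|\cdot\|_{(p)}$.
\end{thm}

\begin{proof}
For $p \in \{1,2,\infty\}$, combine Proposition~\ref{P:L1} or
Corollary~\ref{C:Upper} with Proposition~\ref{P:Below}.
By Remark~\ref{R:Dual}, we may now assume $p \in (2,\infty)$.
Use the notation of Theorem~\ref{T:Renorm}.
For $r \in \{2,p\}$, let $\bar r$ be the other element of this set.

Suppose first that $N_{\bar r} \le M N_r$ for some $r$ and some $M \ge 1$.
Then Theorem~\ref{T:Renorm} gives
$\|\rho(a)\| \le 8 R_p K^2 M \|a\|_{(r)}$.
By Proposition~\ref{P:Below}, the norm of $\rho$ is equivalent to
$\|\cdot\|_{(r)}$.

Now suppose that neither seminorm dominates the other, and fix
$r \in \{2,p\}$.
We claim that for every nonempty clopen $U \subset X$ and every $M \ge 0$
there is $\zeta \in \rho(\chi_U)E$ with
$N_r(\zeta) > M N_{\bar r}(\zeta)$.
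If not, take $D_1, \ldots, D_L$ as in Remark~\ref{R:Min}(\ref{R:Min1}).
For all $\xi \in E$, Theorem~\ref{T:Renorm} then gives
\[
 N_r(\xi) \le \sum_{k=1}^L N_r(\rho(\chi_{D_k})\xi)
  \le M \sum_{k=1}^L N_{\bar r}(\rho(\chi_{D_k})\xi)
  \le L M N_{\bar r}(\xi).
\]
This contradiction proves the claim.

Let $a \in A(G)$ and $0 < c < \|a\|_{(r)}$.
Choose $u$, $v$, and $U$ as in Corollary~\ref{C:Factor}, and then choose
$\zeta$ as in the claim, with $M = \|u\|_{(\bar r)}$.
Both $N_r(\rho(u)\zeta)$ and $N_{\bar r}(\rho(u)\zeta)$ are at most
$N_r(\zeta)$, so $\|\rho(u)\zeta\| \le 4 R_p K N_r(\zeta)$.
Therefore
\[
 c N_r(\zeta) = N_r(\rho(vau)\zeta) \le N_r(\rho(au)\zeta)
 \le 2K \|\rho(a)\| \|\rho(u)\zeta\|
 \le 8 R_p K^2 \|\rho(a)\| N_r(\zeta).
\]
Since $N_r(\zeta) > 0$, we get $\|a\|_{(r)} \le 8 R_p K^2 \|\rho(a)\|$.
This holds for both values of~$r$.
By Corollary~\ref{C:Upper}, the norm of $\rho$ is equivalent to their
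maximum.
\end{proof}

\begin{rmk}\label{R:Spatial}
If $\rho$ is a spatial representation of $L_d$ and $p \in [2,\infty)$,
then $N_{p,\ph}$ is the original norm of~$E$, because the column sums of
$\ph$ are~$1$.
So Theorem~\ref{T:Renorm}(\ref{T:Renorm3}) and Proposition~\ref{P:Below}
give $\|\rho(a)\| = \|a\|_{(p)}$.
With Remark~\ref{R:Dual} and the last paragraph of the proof of
Proposition~\ref{P:L1}, this recovers the isometric statement in
Theorem~8.7 of~\cite{Ph1}.
\end{rmk}

\begin{cor}\label{C:Distinct}
Suppose $G$ is minimal, effective, and amenable, and that $X$ is infinite.
Let $p, r \in [1,\infty]$.
\begin{enumerate}
\item\label{C:Distinct1}
The algebra $F^r(G)$ has a nonzero continuous homomorphism to the bounded
operators on some $L^p$~space if and only if either $r = p$, or $r = 2$
and $p \in (1,\infty)$.
\item\label{C:Distinct2}
For $p \neq 2$, the Banach algebras $F^p(G)$, $F^2(G)$, and $F^{p,2}(G)$
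are pairwise nonisomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose there is a homomorphism as in~(\ref{C:Distinct1}).
By Theorem~\ref{T:Three}, either $\|\cdot\|_{(r)}$ dominates
$\|\cdot\|_{(p)}$, or it dominates $\|\cdot\|_{(2)}$ and
$p \in (1,\infty)$.
Apply Remark~\ref{R:Min}(\ref{R:Min2}).
For the converse, use $\pi_x$ and Example~\ref{E:Gauss}.

By~(\ref{C:Distinct1}), $F^p(G)$ does not act on a Hilbert space, so
$F^p(G) \not\cong F^2(G)$.
The canonical map $F^{p,2}(G) \to F^p(G)$ is not bounded below, by
Remark~\ref{R:Min}(\ref{R:Min2}).
So Proposition~\ref{P:Below} distinguishes $F^{p,2}(G)$ from the other two
algebras.
\end{proof}

For the next theorem we need the sharp Khintchine inequality of K\"onig
and Kwapie\'n~\cite{KK}.
With normalized Haar measure on $\T^n$, it states that
\begin{equation}\label{Eq:KK}
 \gamma_r \|c\|_2 \le
 \Big( \int_{\T^n} \Big| \sum_j c_j z_j \Big|^r dz \Big)^{1/r}
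 \qquad \text{for } r \in (1,2) \text{ and } c \in \C^n.
\end{equation}

\begin{thm}\label{T:Gap}
Suppose $G$ is minimal, effective, and amenable, and that $X$ is infinite.
Let $p \in (1,\infty) \setminus \{2\}$.
If $\rho$ is a representation of $A(G)$ on an $L^p$~space with
$K(\rho) < \kappa_p$, then $a \mapsto \|\rho(a)\|$ is equivalent to
$\|\cdot\|_{(p)}$.
The conclusion fails for some representation with $K(\rho) = \kappa_p$.
\end{thm}

\begin{proof}
The second statement follows from the first, Example~\ref{E:Gauss}, and
Remark~\ref{R:Min}(\ref{R:Min2}).
For the first, assume $p > 2$, using Remark~\ref{R:Dual}.
Let $E = L^p(\Omega,\mu)$ be the space, and set $K = K(\rho)$.
We will find $C$ such that every tower satisfies
\begin{equation}\label{Eq:Growth}
 \|\rho(b_1 + \cdots + b_n)\| \le C n^{1/p}.
\end{equation}
Since $\|b_1 + \cdots + b_n\|_{(2)} = n^{1/2}$, this excludes the last two
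norms in Theorem~\ref{T:Three}.

Fix a tower with base $U$, and let $\zeta \in \rho(\chi_U)E$.
Set $\zeta_j = \rho(b_j)\zeta$ and $S = (\sum_j |\zeta_j|^2)^{1/2}$.
For $\omega_1, \ldots, \omega_n \in L^{p'}(\Omega,\mu)$, the inequalities
of Cauchy--Schwarz and H\"older and~(\ref{Eq:KK}) give
\[
 \Big| \sum_j \int_\Omega \zeta_j \omega_j \, d\mu \Big|
 \le \|S\| \, \Big\| \Big( \sum_j |\omega_j|^2 \Big)^{1/2} \Big\|_{p'}
 \le \frac{\|S\|}{\gamma_{p'}}
   \Big\| \sum_j \overline{z_j}\, \omega_j \Big\|_{L^{p'}(\T^n, E')}.
\]
By the Hahn--Banach Theorem, there is $\eta \in L^p(\T^n, E)$ with
\[
 \|\eta\| \le \gamma_{p'}^{-1} \|S\|
 \qquad \text{and} \qquad
 \int_{\T^n} \overline{z_j}\, \eta(z) \, dz = \zeta_j
 \quad \text{for all } j.
\]
For $y, z \in \T^n$, set
$m(y,z) = n^{-1} \sum_{j,k} y_j \overline{z_k}\, b_j b_k'$.
Grouping the terms according to $j - k$ mod~$n$ shows that this is an
average of $n$ monomials.
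So $\|\rho(m(y,z))\| \le K$.
Since $\rho(b_k')\zeta_k = \zeta$, we have
$\int_{\T^n} \rho(m(y,z))\eta(z)\,dz = \sum_j y_j \zeta_j$.
Therefore
\begin{equation}\label{Eq:Phase}
 \Big\| \sum_j y_j \zeta_j \Big\| \le K \gamma_{p'}^{-1} \|S\|
 \qquad \text{for all } y \in \T^n.
\end{equation}

Choose $\beta$ with $K\gamma_{p'}^{-1} < \beta < \gamma_p$.
By the Lindeberg central limit theorem and lower semicontinuity of
moments, there is $\delta > 0$, independent of~$n$, such that
$\int_{\T^n} |\sum_j c_j y_j|^p \, dy \ge \beta^p \|c\|_2^p$ whenever
$\|c\|_\infty \le \delta \|c\|_2$.
Hence, for all $c \in \C^n$,
\[
 \int_{\T^n} \Big| \sum_j c_j y_j \Big|^p dy
 \ge \beta^p \big( \|c\|_2^p - \delta^{-p} \|c\|_p^p \big),
\]
since in the remaining case the right side is negative.
Apply this at each point of $\Omega$ and integrate.
Using (\ref{Eq:Phase}) and $\|\zeta_j\| \le K\|\zeta\|$, we get
\[
 \big( \beta^p - K^p \gamma_{p'}^{-p} \big) \|S\|^p
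 \le \beta^p \delta^{-p} K^p\, n \|\zeta\|^p.
\]
With~(\ref{Eq:Phase}), this bounds $\|\sum_j \zeta_j\|$ by a constant
times $n^{1/p}\|\zeta\|$.
Since $b_j = b_j \chi_U$ and $\|\rho(\chi_U)\| \le K$, the
estimate~(\ref{Eq:Growth}) follows.
\end{proof}

We now state the result for Leavitt algebras.

\begin{thm}\label{T:Leavitt}
Let $d \in \{2, 3, \ldots, \infty\}$, let $p \in [1,\infty]$, and let
$\rho$ be a representation of $L_d$ on $E = L^p(\Omega,\mu)$.
Then the following are equivalent:
\begin{enumerate}
\item\label{T:Leavitt1}
The set $\rho(V_d)$ is bounded.
\item\label{T:Leavitt2}
$\rho$ extends to an isomorphism from one of $\cO_d^p$, $\cO_d$, and
$\cO_d^{p,2}$ onto $\overline{\rho(L_d)}$.
\end{enumerate}
When these conditions hold, the algebra in~(\ref{T:Leavitt2}) is $\cO_d^p$
in each of the following cases:
\begin{enumerate}
\item[(a)] $p \in \{1, 2, \infty\}$.
\item[(b)] $p \in (1,\infty)$ and $K(\rho) < \kappa_p$.
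\item[(c)] $E = l^p(I)$ for some set~$I$.
\end{enumerate}
For $p \in (1,\infty) \setminus \{2\}$, the three algebras are pairwise
nonisomorphic, and each occurs for a unital representation on
$L^p([0,1])$.
If in addition $d < \infty$, the three cases are distinguished by the pair
of spectral radii of $\rho(\sum_j s_j)$ and $\rho(\sum_j t_j)$, which is
respectively
\[
 \big( d^{1/p}, d^{1/p'} \big), \qquad
 \big( d^{1/2}, d^{1/2} \big), \qquad
 \big( d^{1/\min(p,2)}, d^{1/\min(p',2)} \big).
\]
\end{thm}

\begin{proof}
The equivalence and case~(a) follow from Lemma~\ref{L:FullGp} and
Theorem~\ref{T:Three}.
Case~(b) is Theorem~\ref{T:Gap}.
Nonisomorphism and existence are
Corollary~\ref{C:Distinct}(\ref{C:Distinct2}) and Example~\ref{E:Unital}.
The element $(\sum_j s_j)^n$ is the sum over a tower of height $d^n$, so
the spectral radii are given by~(\ref{Eq:Tower}).

For~(c), we may assume $p \in (2,\infty)$.
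Let $N_2$ be as in Theorem~\ref{T:Renorm}, and let $\xi \in E$.
For finitely supported $\ld$, set $v_\ld = \sum_j \ld_j v_j$, with $v_j$
as in~(\ref{Eq:vj}).
We have $v_{\overline{\ld}}' v_\ld = \|\ld\|_2^2 \cdot 1$.
So Theorem~\ref{T:Renorm} and~(\ref{Eq:Tower}) give
\[
 \|\ld\|_2 N_2(\xi) \le N_2(\rho(v_\ld)\xi) \le 2K \|\rho(v_\ld)\xi\|.
\]
Corollary~\ref{C:Upper} gives
$\|\rho(v_\ld)\xi\| \le 8 R_p K^2 \|\ld\|_2 \|\xi\|$.
If $N_2(\xi) \neq 0$, then $E$ contains an isomorphic copy of $l^2$.
This is impossible for $l^p(I)$ (see Section~2.a of~\cite{LT}).
So $N_2 = 0$, and we are in the first case of the proof of
Theorem~\ref{T:Three}, with $r = p$.
\end{proof}

\section{Representations on other Banach spaces}\label{S:Other}

\indent
In this section, we remove the hypothesis on the space.
We use Krivine's theorem~\cite{Kr}, in the form given by
Rosenthal~\cite{Ro2}.
Let $(e_k)$ be a normalized $1$-symmetric basic sequence in a Banach
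space.
Then there is $r \in [1,\infty]$ such that, for every $n$ and every
$\ep > 0$, there are scalars $c_1, \ldots, c_m$ for which the blocks
$y_j = \sum_{k=1}^m c_k e_{(j-1)m+k}$ satisfy
\begin{equation}\label{Eq:Krivine}
 (1+\ep)^{-1} \|\ld\|_r \le \Big\| \sum_{j=1}^n \ld_j y_j \Big\|
   \le (1+\ep) \|\ld\|_r
 \qquad \text{for } \ld \in \C^n.
\end{equation}
(The norm depends only on the absolute values of the coefficients, so the
real version suffices.)

\begin{thm}\label{T:Minimal}
Let $d \in \{2, 3, \ldots, \infty\}$, and let $\rho$ be a uniformly
bounded representation of $L_d$ on any Banach space~$E$.
Then there is $r \in [1,\infty]$ such that
$\|a\|_{(r)} \le K(\rho) \|\rho(a)\|$ for all $a \in L_d$.
Consequently, among the algebra norms on $L_d$ for which $V_d$ is bounded,
the minimal ones under domination are, up to equivalence, exactly the
norms $\|\cdot\|_{(r)}$.
\end{thm}

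\begin{proof}
Set $K = K(\rho)$.
On $\rho(1)E$, define $\|\xi\|_0 = \sup_w \|\rho(w)\xi\|$, the supremum
being over all monomials.
Then $\|\xi\| \le \|\xi\|_0 \le K\|\xi\|$, and monomials act contractively
for $\|\cdot\|_0$.
Fix $\xi$ with $\|\xi\|_0 = 1$, and set $e_k = \rho(v_k)\xi$, with $v_k$
as in~(\ref{Eq:vj}).
A finite sum $\sum_k z_k v_{\tau(k)} v_k'$, with $\tau$ injective and
$|z_k| \le 1$, is a monomial.
So $(e_k)$ is a normalized $1$-symmetric basic sequence for $\|\cdot\|_0$.
Let $r$ be given by Krivine's theorem.

Let $a \in L_d$, and let $T$ be an $n \times n$ principal submatrix of
some $\pi_x(a)$.
Lemma~\ref{L:Compress} gives a tower, with base~$U$, such that
$b_j' a b_k = T_{j,k}\chi_U$.
Choose a word $\alpha$ with $\chi_U s_\alpha = s_\alpha$.
Let $\ep > 0$, choose $y_1, \ldots, y_n$ as in~(\ref{Eq:Krivine}), and set
$\zeta = \rho(s_\alpha) y_1$.
The monomial
\[
 w = \sum_{j=1}^n \sum_{k=1}^m b_j s_\alpha v_k v_{(j-1)m+k}'
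\]
satisfies $\rho(w) y_j = \rho(b_j)\zeta$ and
$\rho(w')\rho(b_j)\zeta = y_j$.
Hence $\|\rho(b_\ld)\zeta\|_0 = \|\sum_j \ld_j y_j\|_0$ for all~$\ld$.
Also $\sum_j b_j b_j'$ is a monomial, and
$(\sum_j b_j b_j')\, a b_\ld = b_{T\ld}$.
Therefore
\[
 (1+\ep)^{-1} \|T\ld\|_r \le \|\rho(b_{T\ld})\zeta\|_0
 \le \|\rho(a)\rho(b_\ld)\zeta\|_0
 \le (1+\ep) K \|\rho(a)\| \|\ld\|_r.
\]
Since $\ep$ and $T$ are arbitrary, the first statement follows.

Given an algebra norm for which $V_d$ is bounded, apply this and
Lemma~\ref{L:FullGp} to the left regular representation on the completion.
We find that the norm dominates some $\|\cdot\|_{(r)}$.
Each $\|\cdot\|_{(r)}$ is minimal by Proposition~\ref{P:Below}.
\end{proof}

We finish by making the nonexistence results in Section~9 of~\cite{Ph1}
exact.
The continuity argument is the gliding hump of Johnson~\cite{Jo}, and the
map $J$ below is the one in Lemma~9.1 of~\cite{Ph1}.

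\begin{prp}\label{P:Compl}
Let $d \in \{2, 3, \ldots, \infty\}$ and $p \in [1,\infty)$.
Every nonzero homomorphism $\theta$ from $\cO_d^p$ to a Banach algebra is
continuous and bounded below.
For a Banach space~$E$, there is a nonzero homomorphism
$\cO_d^p \to L(E)$ if and only if $E$ has a complemented subspace
isomorphic to~$l^p$.
\end{prp}

\begin{proof}
If $\theta$ is unbounded, choose $a_j$ with $\|a_j\| \le 2^{-j}$ and
$\|\theta(a_j)\| > j \|\theta(v_j')\| \|\theta(v_j)\|$.
The element $a = \sum_j v_j a_j v_j'$ satisfies $v_j' a v_j = a_j$, so
$\|\theta(a)\| > j$ for all~$j$, which is absurd.
Thus $\theta$ is continuous, and Proposition~\ref{P:Below} applies.

Suppose $\theta$ takes values in $L(E)$.
Choose $\xi \in \theta(1)E$ and $\omega \in E'$ with $\omega(\xi) = 1$.
By~(\ref{Eq:Tower}), the formulas
\[
 J\ld = \sum_j \ld_j \theta(v_j)\xi
 \qquad \text{and} \qquad
 Q\eta = \big( \omega(\theta(v_j')\eta) \big)_j
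\]
define bounded maps $J \colon l^p \to E$ and $Q \colon E \to l^p$.
(For~$Q$, pair with finitely supported elements of $l^{p'}$.)
Since $QJ = 1$, the range of $J$ is a complemented copy of~$l^p$.
Conversely, such a copy gives an embedding of $L(l^p)$ in $L(E)$, which we
compose with~$\pi_x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM1} K.~Bardadyn, B.~Kwa\'sniewski, and A.~McKee,
\emph{Banach algebras associated to twisted \'etale groupoids: inverse
semigroup disintegration and representations on $L^p$-spaces},
arXiv:2303.09997.

\bibitem{BKM2} K.~Bardadyn, B.~Kwa\'sniewski, and A.~McKee,
\emph{Banach algebras associated to twisted \'etale groupoids: simplicity
and pure infiniteness}, arXiv:2406.05717.

\bibitem{BO} N.~P.\ Brown and N.~Ozawa,
\emph{C*-Algebras and Finite-Dimensional Approximations},
Graduate Studies in Mathematics~88, Amer.\ Math.\ Soc., 2008.

\bibitem{CGT} Y.~Choi, E.~Gardella, and H.~Thiel,
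\emph{Rigidity results for $L^p$-operator algebras and applications},
arXiv:1909.03612.

\bibitem{CS} L.~O.\ Clark and A.~Sims,
\emph{Equivalent groupoids have Morita equivalent Steinberg algebras},
J.~Pure Appl.\ Algebra \textbf{219} (2015), 2062--2075.

\bibitem{CW} R.~R.\ Coifman and G.~Weiss,
\emph{Transference Methods in Analysis},
CBMS Regional Conference Series in Mathematics~31,
Amer.\ Math.\ Soc., 1977.

\bibitem{CR} G.~Corti\~nas and M.~E.\ Rodr\'{\i}guez,
\emph{$L^p$-operator algebras associated with oriented graphs},
arXiv:1712.08824.

\bibitem{Cu} J.~Cuntz,
\emph{Simple C*-algebras generated by isometries},
Comm.\ Math.\ Phys.\ \textbf{57} (1977), 173--185.

\bibitem{GG} E.~Gardella and J.~Gundelach,
\emph{Embeddings of $L^p$-operator algebras}, arXiv:2601.15204.

\bibitem{GL} E.~Gardella and M.~Lupini,
\emph{Representations of \'etale groupoids on $L^p$-spaces},
Adv.\ Math.\ \textbf{318} (2017), 233--278.

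\bibitem{GT} E.~Gardella and S.~Tinghammar,
\emph{Uniqueness theorems for $L^p$-operator graph algebras},
arXiv:2502.15591.

\bibitem{GLR} Y.~Gordon, D.~R.\ Lewis, and J.~R.\ Retherford,
\emph{Banach ideals of operators with applications},
J.~Funct.\ Anal.\ \textbf{14} (1973), 85--129.

\bibitem{Jo} B.~E.\ Johnson,
\emph{Continuity of homomorphisms of algebras of operators},
J.~London Math.\ Soc.\ \textbf{42} (1967), 537--541.

\bibitem{JMST} W.~B.\ Johnson, B.~Maurey, G.~Schechtman, and L.~Tzafriri,
\emph{Symmetric structures in Banach spaces},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{19} (1979), no.~217.

\bibitem{KK} H.~K\"onig and S.~Kwapie\'n,
\emph{Best Khintchine type inequalities for sums of independent,
rotationally invariant random vectors},
Positivity \textbf{5} (2001), 115--152.

\bibitem{Kr} J.-L.\ Krivine,
\emph{Sous-espaces de dimension finie des espaces de Banach
r\'eticul\'es}, Ann.\ of Math.\ (2) \textbf{104} (1976), 1--29.

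\bibitem{LP} J.~Lindenstrauss and A.~Pe{\l}czy\'nski,
\emph{Absolutely summing operators in $\mathcal{L}_p$-spaces and their
applications}, Studia Math.\ \textbf{29} (1968), 275--326.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach Spaces~I}, Springer-Verlag, 1977.

\bibitem{Pa} A.~L.~T.\ Paterson,
\emph{Graph inverse semigroups, groupoids and their C*-algebras},
J.~Operator Theory \textbf{48} (2002), 645--662.

\bibitem{Ph1} N.~C.\ Phillips,
\emph{Analogs of Cuntz algebras on $L^p$~spaces}, arXiv:1201.4196.

\bibitem{Ph2} N.~C.\ Phillips,
\emph{Isomorphism, nonisomorphism, and amenability of $L^p$~UHF algebras},
arXiv:1309.3694.

\bibitem{Re} J.~Renault,
\emph{A Groupoid Approach to C*-Algebras},
Lecture Notes in Mathematics~793, Springer-Verlag, 1980.

\bibitem{Ro1} H.~P.\ Rosenthal,
\emph{On the subspaces of $L^p$ ($p > 2$) spanned by sequences of
independent random variables},
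Israel J.~Math.\ \textbf{8} (1970), 273--303.

\bibitem{Ro2} H.~P.\ Rosenthal,
\emph{On a theorem of J.~L.\ Krivine concerning block finite
representability of $l^p$ in general Banach spaces},
J.~Funct.\ Anal.\ \textbf{28} (1978), 197--225.

\bibitem{WZ} Z.~Wang and S.~Zhu,
\emph{The Takai duality of $L^p$-operator algebras with
incompressibility}, arXiv:2311.02386.

\end{thebibliography}

\end{document}
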